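\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\mv}[1]{\langle #1\rangle}

\begin{document}

\title{Weak degeneracy of triangle-free planar graphs\\ with constraints on $4$-cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak degeneracy bounds the number of colors needed by a greedy algorithm in which the vertex being colored may spare one of its neighbors. Han, Wang, Wu, Zhou and Zhu showed that a triangle-free planar graph is weakly $2$-degenerate if no $4$-cycle is normally adjacent to a cycle of length at most $5$. This covers all planar graphs of girth $5$. We give a short, self-contained proof of their theorem in its full form, with a prescribed boundary path. The seven cases that conclude the original proof are replaced by one removal scheme with one verification.
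\end{abstract}

\section{Introduction}

When a graph is colored greedily from lists, each uncolored vertex is charged one color whenever a neighbor is colored. If $u$ has more available colors than its neighbor $w$, the charge to $w$ can be avoided by giving $u$ a color that $w$ does not have. Bernshteyn and Lee \cite{BL} built the notion of weak degeneracy on this remark.

Graphs are finite and simple, and our notation follows \cite{HWWZZ}. Given $f\colon V(G)\to\mathbb Z$, we call $f(v)$ the \emph{value} of $v$. For $U\subseteq V(G)$ and $v\notin U$, put $f_{-U}(v)=f(v)-|N_G(v)\cap U|$. The set of edges with both ends in $U$ is $E[U]$. We use the same symbol for a function and its restrictions, and for a subgraph and its vertex set.

\begin{definition}
The \emph{deletion} move $\mv{u}$ replaces $(G,f)$ by $(G-u,f_{-u})$. It is \emph{legal} if $f(u)\ge0$. For an edge $uw$, the \emph{deletion-save} move $\mv{u,w}$ has the same effect, except that the value of $w$ is unchanged. It is \emph{legal} if $f(u)\ge0$ and $f(u)>f(w)$. We say that this move \emph{saves} $w$.
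\end{definition}

\begin{definition}
A \emph{removal scheme} is a sequence of moves. It is \emph{legal} if each move is legal at the time it is made. A graph $G$ is \emph{weakly $f$-degenerate} if some legal removal scheme, started at $(G,f)$, removes every vertex. If $f$ is the constant $d$, then $G$ is \emph{weakly $d$-degenerate}.
\end{definition}

Values never increase, so they all stay non-negative during a legal scheme that removes every vertex. Hence this definition agrees with those in \cite{BL,HWWZZ}. A weakly $d$-degenerate graph has choice number, DP-chromatic number and DP-paint number at most $d+1$ \cite{BL}.

A \emph{$k^-$-cycle} is a cycle of length at most $k$. Two cycles are \emph{normally adjacent} if their intersection is a single edge with its ends. Let $\mathcal G$ consist of the plane graphs that have no triangle and no $4$-cycle normally adjacent to a $5^-$-cycle. For a plane graph $G$, let $B(G)$ be the boundary of its outer face.

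Thomassen \cite{T95,T03} proved that planar graphs of girth at least $5$ are $3$-choosable, and Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski \cite{DLS} extended this to $\mathcal G$. Han, Wang, Wu, Zhou and Zhu strengthened both results as follows.

\begin{theorem}[{\cite[Theorem 1]{HWWZZ}}]\label{main}
Let $P=p_1\dots p_s$, with $s\le4$, be a path on $B(G)$, where $G\in\mathcal G$. Suppose that $f\colon V(G)\to\{0,1,2\}$ has these properties:
\begin{enumerate}[label=(\roman*),nosep]
\item $f^{-1}(0)=V(P)$, and the set $I=f^{-1}(1)$ is contained in $B(G)$;
\item $I$ is independent in $G$, and no vertex of $I$ has two neighbors in $P$.
\end{enumerate}
Then $G-E[P]$ is weakly $f$-degenerate.
\end{theorem}

Taking $P$ and $I$ empty gives the next statement.

\begin{corollary}
All graphs in $\mathcal G$, and hence all planar graphs of girth at least $5$, are weakly $2$-degenerate.
\end{corollary}

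Davies and Smith-Roberge \cite{DS} obtained the girth $5$ case of the corollary again, as part of a theorem on local girth. That theorem requires value at least $3$ at the vertices of $4$-cycles, so it does not cover $\mathcal G$. The paper \cite{HWWZZ} also contains an independent result on locally planar graphs, which we do not consider.

Our purpose is to prove Theorem~\ref{main} more simply. The plan of the induction comes from \cite{T95,T03,DLS,HWWZZ}: cut along short cycles and paths, and then remove a few boundary vertices near $P$, together with the short paths joining them. Lemmas~\ref{short} and \ref{outer}--\ref{two} have counterparts in \cite{HWWZZ}. The proof of Lemma~\ref{short} applies to all short cycles a deletion argument used there for the outer cycle.

The main saving is in the last step. In \cite{HWWZZ} it has seven cases, each with its own removal scheme, and it relies on a classification of $3$-chords and on a lemma whose case-by-case check is omitted (Lemma~8 of the arXiv version). We remove similar sets of vertices, but treat them all at once. The removed subgraph has at most two blocks, and the check reduces largely to one fact: a minimal counterexample has no theta subgraph whose three cycles all have length at most $7$. No earlier result on coloring or weak degeneracy is assumed.

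\section{Some preliminaries}

The two parts of the first lemma are \cite[Lemma 2.1]{BL} and one direction of \cite[Proposition 2]{HWWZZ}. We include proofs.

\begin{lemma}\label{basic}
Suppose that $G$ is weakly $f$-degenerate.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $g\ge f$, then $G$ is weakly $g$-degenerate.
\item If $f(v)=0$, then $G-v$ is weakly $f_{-v}$-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a legal scheme that removes all of $(G,f)$.

(1) Run it from $(G,g)$, replacing $\mv{u,w}$ by $\mv u$ whenever the current value of $w$ is larger than in the original run. No value falls below its counterpart in the original run, and all moves are legal.

(2) The value of $v$ stays $0$. So $v$ saves no vertex, and every neighbor $u$ removed before $v$ uses the move $\mv{u,v}$, at a positive value. Make the move $\mv v$ first, and replace each $\mv{u,v}$ by $\mv u$. The only change in values is that the neighbors of $v$ lose one unit earlier. Those removed in the meantime can afford this and now save no vertex, and a save directed at one of them remains legal.
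\end{proof}

An \emph{ear} of a subgraph $H$ is a path with two distinct ends in $H$ and with no edge or inner vertex in $H$. An ear of a cycle is a \emph{chord} if it has length $1$, and a \emph{$2$-chord} if it has length $2$. The class $\mathcal G$ is closed under taking subgraphs. In a graph of $\mathcal G$, no $7^-$-cycle has a chord, since the chord would create two normally adjacent cycles of total length at most $9$.

\section{Proof of Theorem~\ref{main}}

Call $(G,P,f)$ \emph{admissible} if it satisfies the hypotheses of the theorem and $P$ is non-empty. We show that $G-P$ is then weakly $f_{-P}$-degenerate. This suffices, because in $G-E[P]$ the vertices of $P$ can be deleted first. If $P$ is empty, lower the value of one vertex of $B(G)$ to $0$, take that vertex as $P$, and use Lemma~\ref{basic}(1).

Let $(G,P,f)$ be an admissible triple for which the assertion fails. Choose it with $|V(G)|+|E(G)|$ minimum, and then with $\sum_v f(v)$ minimum. Write $V=V(G)$, and note that $V\ne P$.

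\begin{observation}\label{crit}
If $\emptyset\ne U\subseteq V-P$, then $G[U]$ is not weakly $f_{-(V-U)}$-degenerate. In particular, $\deg(v)>f(v)$ for every $v\notin P$.
\end{observation}

Indeed, $(G-U,P,f)$ is admissible. So by minimality some legal scheme takes $(G-P,f_{-P})$ to $(G[U],f_{-(V-U)})$, and this scheme cannot be completed.

\begin{lemma}\label{short}
Every $7^-$-cycle of $G$ bounds an inner face.
\end{lemma}

\begin{proof}
Let $K=(v_1\dots v_k)$ with $4\le k\le7$. As $K$ has no chord, it suffices to show that the set $U$ of vertices inside $K$ is empty. Suppose it is not. Let $G'=G[U\cup K]-v_k$ and $P'=v_2\dots v_{k-2}$. Let $f'$ be $0$ on $P'$, $1$ on the neighbors of $v_k$, and $2$ elsewhere.

The neighbors of $v_k$ in $G'$ are independent and lie on $B(G')$. If one of them had two neighbors in $P'$, it would lie in $U$ and have three neighbors on $K$. These would cut $K$ into three paths of length at least $2$. Two of the paths would have length exactly $2$, giving two normally adjacent $4$-cycles. Hence $(G',P',f')$ is admissible, and $G'-P'$ is weakly $f'_{-P'}$-degenerate.

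The non-adjacent vertices $v_1$ and $v_{k-1}$ have value $0$ under $f'_{-P'}$. Applying Lemma~\ref{basic}(2) to each shows that $G[U]$ is weakly $f_{-K}$-degenerate, contrary to Observation~\ref{crit}.
\end{proof}

\begin{corollary}\label{theta}
If $R$ is an ear of a cycle $K$, then one of the three cycles of $K\cup R$ has length at least $8$. In particular, a $4$-cycle has no ear of length at most $4$, a $5$-cycle has no ear of length at most $3$, and a $4$-cycle has at most one vertex in common with any other $5^-$-cycle.
\end{corollary}

\begin{proof}
One of the three cycles has an edge in its interior, so Lemma~\ref{short} gives the first assertion. The bounds on ears follow. A $5^-$-cycle that has two vertices in common with a different cycle contains an ear of that cycle of length at most $4$.
\end{proof}

\begin{lemma}\label{cut}
Let $G'$ be a proper subgraph of $G$, let $Q$ be a non-empty path on $B(G')$ with at most four vertices, and let $U=V(G')-Q$. Suppose that $\emptyset\ne U\subseteq V-P$ and that $G'$ contains every edge of $G$ incident with $U$. Then some vertex of $U\cap I$ has two neighbors in $Q$.
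\end{lemma}

\begin{proof}
Otherwise, changing the values on $Q$ to $0$ gives an admissible triple with graph $G'$ and path $Q$. Then $G[U]$ is weakly $f_{-Q}$-degenerate, contrary to Observation~\ref{crit}.
\end{proof}

\begin{lemma}\label{outer}
$B(G)$ is a cycle of length at least $8$.
\end{lemma}

\begin{proof}
Vertices outside $P$ have degree at least $2$. So if $B(G)$ is not a cycle, then $G$ is disconnected or has a cut-vertex $c$ on $B(G)$. In the first case, let $G'$ be a component disjoint from $P$, and let $Q$ be a vertex of $B(G')$. In the second, choose a component $D$ of $G-c$ that is disjoint from $P$ if $c\notin P$, and not contained in $P$ if $c\in P$. Let $G'=G[D\cup\{c\}]$, and let $Q$ consist of $c$ and $P\cap D$. In both cases $Q$ is a single vertex or a subpath of $P$, so Lemma~\ref{cut} contradicts (ii).

If the cycle $B(G)$ has length at most $7$, then $G=B(G)$ by Lemma~\ref{short}. Then $V-P\subseteq I$ by Observation~\ref{crit}, which again contradicts (ii).
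\end{proof}

Write $C=B(G)$. A subpath of $C$ is \emph{free} if none of its inner vertices is in $P$. Any two vertices of $C$ that are not inner vertices of $P$ are joined by a free path. Applying Lemma~\ref{cut} to a cycle together with everything inside it gives the following.

\begin{observation}\label{arc}
Let $A$ be a free path, and let $Q\not\subseteq C$ be a path with the same ends and at most four vertices, such that $A\cup Q$ is a cycle. Then either $A$ is a single edge, or some inner vertex of $A$ belongs to $I$ and has two neighbors in $Q$.
\end{observation}

\begin{lemma}\label{chord}
$C$ has no chord.
\end{lemma}

\begin{proof}
Let $ab$ be a chord. If neither end is an inner vertex of $P$, then Observation~\ref{arc} with $Q=ab$ yields a triangle. So let $a=p_i$ with $1<i<s$. Then $b\notin P$, as there is no triangle.

Apply Observation~\ref{arc} to $Q=p_1\dots p_ib$ and the free path $A$ from $p_1$ to $b$. Either $A$ is an edge, or by (ii) an inner vertex of $A$ is adjacent to $b$ and to one of $p_1,\dots,p_i$. So $ab$ lies on a cycle of length at most $i+2$ with all its vertices in $A\cup Q$. Likewise, $ab$ lies on a cycle of length at most $s-i+3$ on the other side of $ab$. These cycles are normally adjacent and have total length at most $9$, a contradiction.
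\end{proof}

\begin{lemma}\label{two}
Let $avb$ be a $2$-chord of $C$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If neither $a$ nor $b$ is an inner vertex of $P$, then $a,b\notin I$ and $avb$ lies on a $4$-cycle.
\item In all cases, $\{a,b\}\not\subseteq P$ and $avb$ lies on a $5^-$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that neither end is an inner vertex of $P$. As there is no triangle, Observation~\ref{arc} gives a common neighbor of $a$ and $b$ in $I$. By (ii), both (1) and (2) follow.

Otherwise we may assume by symmetry that $a=p_{s-1}$ is an inner vertex of $P$. As $ab$ is not an edge, either $b\notin P$, or $s=4$ and $b=p_1$. Let $Q=p_savb$, and let $A$ be the free path from $p_s$ to $b$. If $A$ is an edge, then $A\cup Q$ is a $4$-cycle, and $b\notin P$ since $|C|\ge8$. If not, some inner vertex $w\in I$ of $A$ has two neighbors in $Q$. It is not adjacent to $a$, by Lemma~\ref{chord}. It is not adjacent to $v$, since $wvb$ would violate (1). Thus $(p_savbw)$ is a $5$-cycle, and $b\notin P$ by (ii).
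\end{proof}

We now choose the vertices to be removed. No three consecutive vertices of $C$ have value $2$. Otherwise, since $C$ has no chord, lowering the middle value to $1$ would give an admissible triple, and Lemma~\ref{basic}(1) would contradict the choice of $f$.

Walk along $C$ from $p_s$, away from $P$. Let $y_0$ be the vertex after $p_s$ if that vertex is in $I$, and let $y_0=p_s$ otherwise. Let $y_1,y_2,\dots$ be the vertices following $y_0$. Since $|C|\ge8$, we have $y_1,y_2,y_3\notin P$, and $f(y_1)=2$. Take the least $t\ge2$ with $f(y_{t+1})\le1$. Then
\[
(f(y_1),\dots,f(y_t))\ \text{ is }\ (2,2),\quad(2,1,2)\quad\text{or}\quad(2,1,2,2).
\]
We make one exception. If $t=4$ and the path $y_1y_2y_3$ lies on no $4$-cycle, we use $t=2$ instead, and call this the \emph{exceptional case}.

Let $X$ be the path $y_1\dots y_t$. A \emph{cell} is a cycle formed by a subpath of $X$ and an ear of $X$ of length at most $3$. Let $H$ be the union of $X$ and all cells (see Figure~\ref{fig}), and let $Y=V(H)-X$. Each vertex of $Y$ is joined to $X$ by an edge of a cell.

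\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(0.4,1)--(1.6,1)--(2,0);
\draw[very thick] (0,0)--(2,0);
\draw (4,0)--(4,1)--(4.9,1)--(5.2,0)--(5.5,1)--(6.4,1)--(6.4,0);
\draw[very thick] (4,0)--(6.4,0);
\draw (8.4,0)--(9.4,1)--(10.4,0)--(10.6,1)--(11.4,1)--(11.4,0);
\draw[very thick] (8.4,0)--(11.4,0);
\foreach \x/\i in {0/1,1/2,2/3,4/1,5.2/2,6.4/3,8.4/1,9.4/2,10.4/3,11.4/4}
 {\fill (\x,0) circle (2.5pt); \node[below=2pt] at (\x,0) {\small $y_{\i}$};}
\foreach \x in {0.4,1.6,4,4.9,5.5,6.4,9.4,10.6,11.4}
 {\draw[fill=white] (\x,1) circle (2.5pt);}
\end{tikzpicture}
\caption{Three possible shapes of $H$. The path $X$ is bold and the vertices of $Y$ are white.}\label{fig}
\end{figure}

\begin{lemma}\label{shape}
The subgraph $H$ has the following properties.
\begin{enumerate}[label=(\arabic*),nosep]
\item $Y\cap C=\emptyset$. Either $H$ is a $5$-cycle, or $H$ has at most two blocks, each an edge or a $4$-cycle.
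\item $H$ has no ear of length at most $3$.
\item At most one edge joins $Y$ to $C-X$. If there is one, it has an end in $P$, and $H$ is a $5$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cell $F$ has length at most $6$, so it bounds an inner face. Hence each edge of $X$ lies in at most one cell. Moreover, if $F$ contains both edges of $C$ at a vertex $y_i\in X$, then $\deg(y_i)=2$. By Observation~\ref{crit}, this forces $f(y_i)=1$, and so $i=2$.

As $C$ has no chord, $F$ can meet $C-X$ only by using $y_0y_1$ or $y_ty_{t+1}$. It then contains both edges of $C$ at $y_1$ or at $y_t$. So we are in the exceptional case and $F$ is a $4$-cycle through $y_1y_2y_3$, which that case excludes. Thus $Y\cap C=\emptyset$, and $F\cap X$ is an edge or the path $y_1y_2y_3$.

If $t=4$, then $y_1y_2y_3$ lies in a cell of length $4$, by the choice of $t$. So a cell of length $5$ occurs only when $t=3$, and it is then all of $H$. Otherwise all cells are $4$-cycles, and any two have at most one common vertex by Corollary~\ref{theta}. There are at most two blocks, since either $X$ has at most two edges, or two of its three edges lie in one cell.

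(2) Let $R$ be such an ear, with ends $a$ and $b$. They are not both in $X$, or $R$ would lie in a cell. So let $a\in Y$ lie on the cell $F$. By Corollary~\ref{theta}, $b\notin F$. Hence $H$ has two blocks, which meet in a vertex $z$, and $F$ is a $4$-cycle.

Let $d(\cdot)$ be the distance from $z$ in $H$. If $d(b)>d(a)$, then $d(b)=2$, so the block of $b$ is also a $4$-cycle and we may exchange the roles of the two ends. Thus assume $d(b)\le d(a)$. Extend $R$ by a shortest path of $H$ from $b$ to $z$. This gives an ear of $F$ of length at most $3+d(b)$. Both paths in $F$ from $a$ to $z$ have length at most $4-d(a)$. So all three cycles have length at most $7$, contrary to Corollary~\ref{theta}.

(3) Let $uc$ be an edge with $u\in Y$ and $c\in C-X$. Let $F$ be the cell containing $u$, and let $x\in X$ be a neighbor of $u$ on $F$. By Lemma~\ref{two}(2), the $2$-chord $xuc$ lies on a $5^-$-cycle. Any such cycle differs from $F$ and shares two vertices with it, so neither is a $4$-cycle by Corollary~\ref{theta}. Hence $H=F$ is a $5$-cycle, and $c$ is an inner vertex of $P$ by Lemma~\ref{two}(1).

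Any two inner vertices of $P$ are adjacent. So a second such edge would create a triangle or an ear of $H$ of length at most $3$.
\end{proof}

Starting from $(G-P,f_{-P})$, make the moves
\[
\mv{y_t,y_{t+1}},\ \mv{y_{t-1}},\ \dots,\ \mv{y_2},\ \mv{y_1,y_0},
\]
where a move that would save a vertex outside $I$ is replaced by a plain deletion. (For $t=2$, only the first and last moves occur.) Then delete the vertices of $Y$, beginning with the one that has a neighbor in $P$, if there is one.

This scheme is legal. The only edges from $X$ to $C-X$ are $y_0y_1$ and $y_ty_{t+1}$. So $y_t$ starts with value $2$ if $y_{t+1}\in I$, and with value $1$ otherwise. Each $y_i$ with $1<i<t$ has lost one unit when it is removed. At the turn of $y_1$, either $y_0\in I$ and the values of $y_1$ and $y_0$ are $1$ and $0$, or $y_0\in P$ and the value of $y_1$ is $0$. Finally, by Lemma~\ref{shape}, each vertex $u\in Y$ has $f(u)=2$ and has at most two neighbors among $P$ and the vertices removed before it.

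Let $N$ be the set of vertices $a\notin H$ that have $f(a)=2$ and have a neighbor in $H$. Let $f'$ be $1$ on $N$ and equal to $f$ elsewhere. By Lemma~\ref{shape}(2), no vertex outside $H$ has two neighbors in $H$. By Lemma~\ref{shape}(3), a vertex of $I-H$ with a neighbor in $H$ is $y_0$ or $y_{t+1}$, and has been saved. The scheme therefore leaves exactly $(G-H-P,f'_{-P})$. It remains to show that $(G-H,P,f')$ is admissible, for then the scheme can be completed by minimality, a contradiction.

As $H$ is connected and meets $C$, the set $N$ lies on $B(G-H)$. It is independent, by Lemma~\ref{shape}(2) and the absence of triangles. We must check that each $a\in N$ has at most one neighbor in $P$ and none in $I-H$.

If $a\in C$, then by Lemma~\ref{shape}(3) we are in the exceptional case and $a=y_3$. The only neighbor of $y_3$ in $C-X$ is $y_4$, and $f(y_4)=2$, as required.

Now let $a\notin C$. By Lemma~\ref{two}(2), $a$ has at most one neighbor in $P$. Suppose that $a$ is adjacent to $y\in I-H$. By Lemma~\ref{two}(1), $a$ has no neighbor in $X$. So there is a path $Q=xuay$ with $x\in X$ and $u\in Y$. The vertices $x$ and $y$ are not adjacent, or $uayx$ would be an ear of $H$ of length $3$. By Observation~\ref{arc}, some $w\in I$ outside $Q$ has two neighbors in $Q$. Since $I$ is independent and $G$ has no triangle, these neighbors are $x$ and $a$. Then $way$ is a $2$-chord with both ends in $I$, contrary to Lemma~\ref{two}(1). Hence $(G-H,P,f')$ is admissible, and Theorem~\ref{main} follows. \qed

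\end{document}
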